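\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}\ }

\title{Unbounded stable solutions to $p$-Laplace equations\\
below the radial critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Radial stable solutions of $-\Delta_pu=f(u)$ are bounded when
$n<p+4p/(p-1)$. For $p\ge2$ and $f\ge0$, Cabr\'e, Miraglio, and Sanch\'on
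removed the symmetry assumption, and the same range has been expected for
$1<p<2$. We show that this expectation is false. There is a dimension $N$,
independent of $p$, in which for every $p$ close to $1$ the equation has an
unbounded stable energy solution with a smooth nonnegative $f$. The solution
is a local minimizer and a limit of stable regular solutions of the same
equation. Thus the critical dimension stays bounded as $p\downarrow1$, although
the radial one tends to infinity.
\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

This paper concerns the interior regularity of stable solutions to
\begin{equation}\label{pde}
-\Delta_pu=-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=f(u)
\qquad\text{in }B_1\subset\R^n,
\end{equation}
where $p>1$ and $f\in C^1(\R)$ is nonnegative. With $F'=f$, the associated
energy is
\[
\mathcal E(v)=\int_{B_1}\Big(\frac1p|\nabla v|^p-F(v)\Big)\,dx .
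\]

\subsection{Problem setting, stability, and previous results}

We use the terminology of \cite{cms}. An \textbf{energy solution} is a
distributional solution $u\in W^{1,p}(B_1)$ with $f(u)\in L^1_{\rm loc}$. It is
\textbf{regular} if $f(u)$ is bounded, in which case
$u\in C^{1,\vartheta}_{\rm loc}$ \cite{tolksdorf}. A regular solution is
\textbf{stable} if
\begin{equation}\label{stab}
\int f'(u)\xi^2\,dx\le\int\Big(|\nabla u|^{p-2}|\nabla\xi|^2
+(p-2)|\nabla u|^{p-4}(\nabla u\cdot\nabla\xi)^2\Big)\,dx
\end{equation}
for all test functions $\xi$. For $1<p<2$ these are the $\xi\in W^{1,2}_0(B_1)$
with $\int|\nabla u|^{p-2}|\nabla\xi|^2<\infty$.

The number
\[
n_p=p+\frac{4p}{p-1}
\]
comes from the exponential nonlinearity: the solution $-p\log|x|$ is stable
exactly when $n\ge n_p$ \cite{gpp}. Cabr\'e, Capella, and Sanch\'on \cite{ccs}
showed that radially decreasing stable solutions are bounded for $n<n_p$,
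whatever the nonlinearity. For $p=2$, where $n_p=10$, the nonradial problem was
solved by Cabr\'e, Figalli, Ros-Oton, and Serra \cite{cfrs} for $f\ge0$, and
recently by Huang, Zhou, and Zou \cite{hzz} without a sign condition. For other
$p$ the main result is the following.

\medskip\noindent\textbf{Theorem (Cabr\'e--Miraglio--Sanch\'on \cite{cms}).}
\emph{Suppose that $p\ge2$ and $n<n_p$, or that $1<p<2$ and $n<5p$. Then every
stable regular solution of \eqref{pde} with $f\ge0$ satisfies
\begin{equation}\label{cmsest}
\|u\|_{C^\alpha(B_{1/2})}\le C\|u\|_{L^1(B_1)},
\end{equation}
where $\alpha>0$ and $C$ depend only on $n$ and $p$.}
\medskip

Luo \cite{luo}, building also on Erneta \cite{erneta}, extended this theorem to
Lipschitz coefficients in the same dimensions. For $p<2$ the two bounds are far
apart: as $p\downarrow1$, $5p\to5$ while $n_p\to\infty$. Reaching the expected
dimension $n_p$ is listed as an open problem in \cite[\S3.5.2]{survey}; see also
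\cite[\S1.4]{cms}, where the question is phrased for extremal solutions. The
expectation is supported by the radial theorem, and by a result of Sanch\'on
\cite{sanchon}: for convex increasing nonlinearities and $1<p<2$, extremal
solutions are bounded if $n<p+\frac{2p}{p-1}(1+\sqrt{2-p})$.

\subsection{Main results}

\begin{theorem}[Singular local minimizers]\label{main}
There are $N\ge16$ and $\gamma>0$ with the following property. If $n\ge N$ and
$1<p\le1+N^{-1/2}$, there exist a nonnegative $f\in C^\infty(\R)$, a number
$\eps_0>0$, and an energy solution $u\ge0$ of \eqref{pde} such that:
\begin{itemize}
\item[(i)] $u$ is unbounded in every neighborhood of the origin;
\item[(ii)] $\mathcal E(u)\le\mathcal E(u+\xi)$ for all $\xi\in W^{1,p}_0(B_1)$
with $|\xi|\le\eps_0$, and \eqref{stab} holds for all bounded test functions;
\item[(iii)] $u$ is the limit, almost everywhere and weakly in $W^{1,p}(B_1)$,
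of stable regular solutions of \eqref{pde} with the same $f$.
\end{itemize}
If $p\le1+n^{-1/2}$, one can also arrange that $u\in C^1(B_1\setminus\{0\})$ and
$\limsup_{x\to0}|x|^\gamma u(x)>0$.
\end{theorem}

\begin{theorem}[Failure of the expected range]\label{fail}
Let $1<p<1+4/N$. Then $N<n_p$, and in every dimension $N\le n<n_p$ there are a
smooth $f\ge0$ and stable regular solutions $u_m$ of \eqref{pde} with
\[
\sup_m\|u_m\|_{W^{1,p}(B_1)}<\infty,\qquad \|u_m\|_{L^\infty(B_{1/2})}\to\infty .
\]
\end{theorem}

Hence, for all $p$ near $1$, the first dimension in which \eqref{cmsest} fails
lies between $6$ and $N$. The condition $n<5p$ of \cite{cms,luo} therefore has
the correct order as $p\downarrow1$, and $n<n_p$ does not. Our proof uses
compactness and gives no numerical value of $N$. The nonlinearity is not
monotone, so the question whether extremal solutions for convex increasing $f$
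are bounded for all $n<n_p$ remains open.

\subsection{Main ideas of the proof}

We look for solutions that depend on three radial variables $(r,y_1,y_2)$. The
nonlinearity is a sum of bumps with disjoint supports, one for each range of
values of $u$; we call these ranges \emph{layers}. When $n\to\infty$ and
$p\to1$, solutions become step functions. Their jumps move like fronts as $r$
decreases, with a speed equal to the mean value of $f/n$ across the jump.

A new layer can begin stably where an older front advances quickly away from an
axis $\{y_i=0\}$. The difficulty is to make this happen at infinitely many
scales. We use two regions, a disk and a half-plane in the $y$ variables. At
each scale one of them carries one layer more than the other. They touch
briefly, and a thin filament of the extra layer passes across. By tuning one
parameter we delay the expansion of this filament until the regions have
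separated again. Its expansion then starts a new layer, which cannot flow back.
The two regions have now exchanged roles, and the process repeats at a smaller
scale.

We obtain the solutions as minimizers of an energy with $x$-dependent cutoffs,
and then prove that the cutoffs are inactive. The solutions are therefore local
minimizers of $\mathcal E$, and no linearized operator has to be analyzed.

Several tools are borrowed. A large drift turns an elliptic problem into an
evolution, as in elliptic regularization \cite{ilmanen}. We pass to the limit
with the half-relaxed limits of Barles--Perthame \cite{bp}, in a geometric form
close to \cite{bs}. The limiting front inequalities, and the way we compare
jumps, follow Giga's viscosity solutions with shocks \cite{giga}. To deal with
nonuniqueness of minimizers we use the concavity of the minimal energy in a
parameter, an argument familiar from statistical mechanics \cite{aw}.

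\subsection{Organization of the paper}

Section~2 describes the model motion. Section~3 sets up the variational problem,
and Section~4 studies its limit in high dimension. Section~5 follows one period
of the construction. Section~6 closes the induction and proves the theorems.
Appendix~A contains the barrier argument.

\section{Paths and model fronts}

In this section we study a finite-dimensional control system. The parameters of
the paper are fixed in the order
\[
\lambda,\ M,\ M'\ \text{(large)},\qquad \delta,\ \eta,\ \mu\ \text{(small)},
\qquad N\ \text{(large)}.
\]
In Sections~2 and~5, constants $c,C$ may depend on $\lambda$ and on the width of
the cone in which we work, but not on $\delta,\eta,\mu$.

\subsection{Paths}

Let $\Q=(0,\infty)^3$, with points $x=(r,y)=(y_0,y_1,y_2)$. Put $\mu_0=1-2\mu$,
$\mu_1=\mu_2=\mu$, and
\begin{gather*}
\Phi=\sum_{i=0}^2\mu_i\log y_i,\qquad
b=\Big(\frac\mu{y_1},\frac\mu{y_2}\Big),\qquad
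\Psi=|\nabla\Phi|=\Big(\frac{\mu_0^2}{r^2}+|b|^2\Big)^{1/2},\\
Y=y/\sqrt\mu,\qquad \cR_M=\{|Y|\le Mr\}.
\end{gather*}
A \emph{$V$-path} is a Lipschitz curve $\gamma(s)$ in $\Q$ whose \emph{control}
$\dot\gamma+\nabla\Phi(\gamma)$ has norm at most $V$. It is \emph{strict} if it
is a $V'$-path for some $V'<V$, and \emph{slow} if $V\le C\sqrt\mu$. The
$0$-paths are called flow lines. We often refer to $r$ as time; it decreases
along slow paths. For $c\le r\le C$, direct differentiation gives the following.

\begin{itemize}
\item[(P1)] If a $V$-path with $V\le C$ continues for a duration $\mu$ after
passing through $x$, then $y_1,y_2\ge c\mu$ at $x$. If a slow path continues for
a duration $s\le1$, then $Y_1,Y_2\ge c\sqrt s$ at $x$.
\item[(P2)] Along a slow path, $\dot r=-1/r+O(\sqrt\mu)$, $|b|$ increases where
$|b|\ge C\sqrt\mu$, and $Y$ changes by at most $C\sqrt s$ in a duration $s\le1$.
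For large $M$, slow paths cross $\partial\cR_M$ strictly outwards.
\item[(P3)] Variations $z$ with fixed control solve
$\dot z_i=\mu_iz_i/y_i^2$. If a $V$-path is strict on some interval, every
point near its endpoint is reached by a $V$-path with the same initial point.
\end{itemize}

An \emph{exterior normal} to a closed set $K$ at $x$ is the gradient $P$ of a
smooth function whose restriction to $K$ has a local maximum at $x$. We use the
local forms of two standard facts \cite[Chapter~4]{clsw} about a multifunction
$\Gamma$ with nonempty compact convex values. If $\Gamma$ is upper
semicontinuous and $\min_{v\in\Gamma(x)}P\cdot v\le0$ for all exterior normals,
then from each point of $K$ some solution of $\dot x\in\Gamma(x)$ stays in $K$
(\emph{viability}). If $\Gamma$ is Lipschitz and the same inequality holds with
$\max$, then all solutions stay in $K$ (\emph{invariance}).

\subsection{The model}

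For $h,d>0$ we define two types of \emph{lobes}, by their slices at time $r$:
\begin{align*}
\text{even type:}\quad&\{|Y|\le\rho\},&
\frac{r^2}2&=\frac{d^2}2+\int_0^\rho\frac{s\,ds}{2-hs};\\
\text{odd type:}\quad&\{Y_2\ge\sigma\},&
\frac{r^2}2&=\int_d^\sigma\frac{s\,ds}{1+hs}.
\end{align*}
These solve $\dot r=-1/r$, $\dot\rho=h-2/\rho$, $\dot\sigma=-h-1/\sigma$, and
\begin{equation}\label{radii}
\rho\le\min\{\sqrt2\,r,\,2/h\},\qquad \sigma\ge\max\{r,\,hr^2/2\}.
\end{equation}
Let $L_k$ be the lobe with parameters $(h_k,d_k)$ whose type is the parity of
$k$. Our data will always satisfy
\begin{equation}\label{adm}
\frac1{2\lambda}\le\frac{d_k}{d_{k-1}}\le\frac2\lambda,\qquad
\frac15\le h_kd_{k-1}\le1,\qquad
\lambda^{1/3}d_{k-1}\le r_k\le3d_{k-2}.
\end{equation}
For large $\lambda$ this gives $h_{k+1}\ge2h_k$ and $r_{k+1}\le10^{-4}r_k$. By
\eqref{radii}, for $r_k/100\le r\le r_k$ the lobes $L_k$ and $L_{k-1}$ lie, with
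room to spare, on opposite \emph{sides} of the slab
\[
\Sigma_k=\{|Y_2/r-\ell_k|\le1/4\},\qquad
\ell_k=1/2\ \ (k\text{ even}),\qquad \ell_k=2\ \ (k\text{ odd}).
\]

\begin{lemma}\label{model}
Assume \eqref{adm} up to the index $k$, and let $\hat d=d_k/\lambda$.
\begin{itemize}
\item[(a)] There is a unique $\hat h$ with $\hat hd_k\in(1/4,3/4)$ such that the
lobe $\hat L$ with parameters $(\hat h,\hat d)$, of the type of $L_{k-1}$,
touches $L_k$ at one time $r^\sharp$ and is otherwise disjoint from it.
\item[(b)] There is a unique time $\hat T_k$ at which $\hat L$ and $L_{k-1}$
have the same nonempty slice, and $2\lambda^{1/3}d_k\le\hat T_k\le2d_{k-1}$.
\item[(c)] If $(h_{k+1},d_{k+1})=(\hat h,\hat d)$, then $\hat T_{k+1}<r^\sharp$.
\end{itemize}
These quantities depend continuously on $(h_{k-1},d_{k-1},h_k,d_k)$.
\end{lemma}

\begin{proof}
(a) Denote the parameters of the even and odd lobes among $\hat L,L_k$ by
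$(h_e,d_e)$ and $(h_o,d_o)$, and let $\bar h=h_e+h_o$. The difference between
their values of $r^2/2$ at a common radius is smallest at the radius
$1/\bar h>d_o$. This minimum increases strictly with $\hat h$ and equals
\[
\frac{d_e^2}2+\int_0^{d_o}\frac{s\,ds}{1+h_os}
-\int_0^{1/\bar h}\frac{s(1-\bar hs)\,ds}{(1+h_os)(2-h_es)} .
\]
The first two terms add up to $(1+O(\lambda^{-1}))d_k^2/2$. The last integral
lies between $1/(24\bar h^2)$ and $1/(6\bar h^2)$. Since $h_kd_k\le2/\lambda$,
the minimum changes sign in the stated interval.

(b) The difference of $r^2/2$ between $\hat L$ and $L_{k-1}$ is strictly
monotone in the radius. For the even type it vanishes at a radius below
$2/\hat h\le8d_k$, and then $d_{k-1}<\hat T_k\le2d_{k-1}$. For the odd type it
vanishes at a radius in $(d_{k-1},2d_{k-1})$, and then $\hat T_k^2$ is
comparable to $d_{k-1}d_k$, with absolute constants.

(c) If $k+1$ is even, then $r^\sharp\ge d_k/2$ by \eqref{radii}, while
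$\hat T_{k+1}$ is of order $\lambda^{-1/2}d_k$. If $k+1$ is odd, the radius of
$L_k$ is at most $8\hat d$ at time $\hat T_{k+1}$ and equals $1/\bar h>8\hat d$
at time $r^\sharp$.
\end{proof}

In units in which $r_k=1$, these data range over a compact set. Let $L(h)$ be
the lobe with speed parameter $h$ that has the same slice as $L_{k-1}$ at time
$\hat T_k$. Fix a small $\eps_1=\eps_1(\lambda)$, so that for
$|h-\hat h|\le\eps_1$ the parameters of $L(h)$ are close to $(\hat h,\hat d)$.
Then, with uniform margins,
\begin{equation}\label{ends}
\begin{gathered}
L(\hat h+\eps_1)\text{ overlaps }L_k\text{ at time }r^\sharp,\\
L(\hat h-\eps_1)\text{ is disjoint from }L_k\text{ for }r\le\hat T_k .
\end{gathered}
\end{equation}
We follow $L_{k-1}$ only until slightly after $\hat T_k$, and $L_k$, $L(h)$ until
slightly after $\hat T_{k+1}$. All radii then lie in $[c,C]$. We fix
$\mathbf y_j=(c,c)$ for even $j$ and $\mathbf y_j=(1,C)$ for odd $j$, so that
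\[
X_j(r)=(r,\sqrt\mu\,r\,\mathbf y_j)
\]
lies well inside $L_j$ at these times.

\subsection{Reachable sets}

A subset $S$ of a slice is \emph{$\delta$-regular} if it has the form
\[
\{Y_1^2+Y_2^2\le\psi(Y_1^2)\}\ \text{(even type)}\quad\text{or}\quad
\{Y_2^2\ge\psi(Y_1^2)\}\ \text{(odd type)},\qquad\operatorname{Lip}\psi\le\delta .
\]
Let $S^{+\eta}$ and $S^{-\eta}$ be the larger and smaller sets obtained by
changing $\psi$ by $\eta$. From $S^{-\eta}$ we also remove $\{\min Y_i<\eta\}$. A
set between these two is \emph{$\eta$-close} to $S$. Such statements are
understood inside the cone in use.

\begin{lemma}\label{shape}
Work in $\cR_M$ or in $\cR_{M'}$. Let $S_0$ be a closed subset of the slice
$r=r_*$. Assume that it is $\eta'$-close to a $\delta$-regular set, which is in
turn $\eps$-close to a slice of one of the lobes above, with speed parameter
$h$. Here $\eps$ is small, and $\eta',\mu$ are small in terms of $\delta$. Let
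$S$ be the set reached from $S_0$ by $\sqrt\mu\,h$-paths.
\begin{itemize}
\item[(a)] The slices of $S$ are $C(\eps+\eta'+\sqrt\mu)$-close to those of the
lobe.
\item[(b)] For $r\le r_*/2$ the slices are $\delta$-regular. Every exterior
normal $P=(P_0,P')$ satisfies
\begin{equation}\label{normals}
P'\cdot\nu\le-c|P|,\qquad |P_0|+|P'\cdot b|\le C\sqrt\mu\,|P|,\qquad
|P_i|\le CY_i|P|\quad(i=1,2),
\end{equation}
where $\nu$ is the unit vector from $Y$ to any point near $r\mathbf y_j$, and
$j$ has the parity of the lobe.
\item[(c)] For $r\le r_*/2$, the graph function changes by $o(1)$ as
$\eta'\to0$, uniformly in $\mu$, if $h$ and $r_*$ are changed by $\eta'$ and
$S_0$ is replaced by another set $\eta'$-close to the same regular set.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Along paths, $\frac d{ds}|Y|\le h-2/|Y|$ and $\dot Y_2\ge-h-1/Y_2$, with
equality for the radial control and for the control in the direction $-e_2$,
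respectively. Gronwall's lemma gives the outer bound. Following these two
controls backwards gives the inner bound.

(b) Let $\gamma$ be a path from $S_0$ to a point with exterior normal $P\ne0$,
and extend $P$ along $\gamma$ by $\dot P_i=-\mu_iP_i/y_i^2$. Varying the control
and the final time (Pontryagin's principle) shows that the control is
$\sqrt\mu\,hP/|P|$ and that $P\cdot\nabla\Phi=\sqrt\mu\,h|P|$. Thus
$\kappa_i=P_i/y_i$ and $\varrho=\kappa_1/\kappa_2$ satisfy
\begin{equation}\label{ratio}
\dot\kappa_i=-\frac{\sqrt\mu\,h}{|P|}\,\kappa_i^2,\qquad
\dot\varrho=\frac{\sqrt\mu\,h\kappa_2}{|P|}\,\varrho(1-\varrho).
\end{equation}
The normals of a $\delta$-regular set form the cone $|\varrho-\varrho_*|\le\delta$,
where $\kappa_2>0$, $\varrho_*=1$ for the even type and $\kappa_2<0$,
$\varrho_*=0$ for the odd type.

By (P1), $Y_i\ge c$ on an initial interval $[0,s_0]$ with $s_0\ge c$, and there
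$|P_0|\le C\sqrt\mu|P|$. We claim that the direction of $P(0)$ is within $o(1)$
of the cone as $\eta',\mu\to0$. Otherwise there is a unit vector $z(0)$ in the
$Y$-plane such that $P(0)\cdot z(0)/|P(0)|$ is bounded below by a positive
number and $Y(0)+\tau z(0)\in S_0$ whenever $\eta'\ll\tau\ll1$. Extend $z$ by
(P3), so that $P\cdot z$ is constant. The curve $Y+\tau(1-s/s_0)z$, with the
same $r$-component, has control
\[
\sqrt\mu\,\big(hP/|P|-\tau z/s_0+O(\tau^2)\big).
\]
It is therefore strict, and it joins $S_0$ to $\gamma(s_0)$. By (P3) the
endpoint of $\gamma$ is interior to $S$, a contradiction.

By \eqref{ratio}, $|\varrho-\varrho_*|$ decreases by a fixed factor on $[0,s_0]$
and never increases afterwards. So the final normal lies in the cone. Invariance
along constant fields in the variables $(Y_1^2,Y_2^2)$ now shows that the slices
are $\delta$-regular. The bounds \eqref{normals} follow from the cone condition,
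part (a), and $P\cdot\nabla\Phi=\sqrt\mu\,h|P|$.

(c) Compare paths with proportional controls and nearby initial points. This
gives the claim away from the axes, and the Lipschitz bound in (b) extends it.
\end{proof}

\section{A layered variational problem}

In this section we define the minimizers and show that, for suitable amplitudes,
inner layers have almost no influence on outer ones. Assume that $n$ is large and
\begin{equation}\label{np}
1<p\le1+n^{-1/2}.
\end{equation}
Write $\R^n=\R^{n_0}\times\R^{n_1}\times\R^{n_2}$ with
$n_1=n_2=\lfloor\mu n\rfloor$. A function invariant under the three orthogonal
groups is identified with a function of the three radii $x=(r,y_1,y_2)\in\ol\Q$.

Start with $d_j=\lambda^{-j}$ for $-2\le j\le1$, with $h_j=1/d_{j-1}$ and
$r_j=d_{j-2}$ for $j=0,1$, and with $r_2=\hat T_1$. Consider data
$(r_j,h_j,d_j)_{j\le m}$, $m\ge2$, satisfying \eqref{adm}, and amplitudes
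$\alpha_j\in[1,1+1/n]$. Put
\[
H_0=\sqrt\mu\,h_0,\qquad H_j=\frac1{2r_j}\ \ (j=1,2),\qquad
H_j=\frac{1+\mu^{1/5}}{r_j}\ \ (j\ge3).
\]
Define levels $t_{-1}=0$, $t_0=1$, $t_j=t_{j-1}+\theta_j$ by
\begin{equation}\label{levels}
\sum_{i\le j}H_i\theta_i=\sqrt\mu\,h_jt_j .
\end{equation}
Then $c\sqrt\mu\le\theta_j/t_j\le C\sqrt\mu$ for $j\ge1$, with constants depending
only on $\lambda$. Choose $\varphi\in C_c^\infty(1/2,1)$ with $0\le\varphi\le1$,
$|\varphi'|\le2n^2$, and $\varphi=1$ on $[1/2+n^{-2},1-n^{-2}]$. The $j$-th layer
has the nonlinearity
\[
f_j(s)=2H_j\,\varphi\big((s-t_{j-1})/\theta_j\big),\qquad F_j(s)=\int_0^sf_j .
\]
Let $g_j$ be smooth and nonincreasing, equal to $3/r_j$ for $s\le t_j-\theta_j/4$
and to $0$ for $s\ge t_j-\theta_j/8$.

For $j\le2$ let $\chi_j=1$ and $\zeta_j=0$. For $j\ge3$, let $\chi_j,\zeta_j$ be
smooth functions of $x/r_j$ with values in $[0,1]$, nonincreasing in $y_1$, and
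depending only on $\mu$ and the parity of $j$. In units $r_j=1$ we require:
\begin{itemize}
\item $\chi_j=0$ if $|x|\ge3$, if $r\ge1$, and on the side of $L_{j-1}$ if
$r\ge1/2$;
\item within $\{|x|\le2\}$, $\chi_j=1$ if $r\le1/4$, and on the side of $L_j$ if
$r\le1-\mu^2$;
\item $\zeta_j$ is supported well inside $L_{j-2}$, in
$\{\mu^{1/3}\le1-r\le2\mu^{1/3},\ Y_2\ge c,\ |Y|\le C\}$, and equals $1$ near
the point $(1-\frac32\mu^{1/3},\sqrt\mu\,\mathbf y_j)$.
\end{itemize}
We call $\zeta_jg_j$ the \emph{source} of the $j$-th layer.

In $\Omega=\{r<r_2,\ |y|<10r_2\}$ consider
\begin{equation}\label{cut}
-\Delta_pu=n\sum_{j=0}^m\Big(\frac{t_j}{r_j}\Big)^{p-1}
\big(\alpha_j\chi_jf_j(u)+\zeta_jg_j(u)\big).
\end{equation}
The factors $(t_j/r_j)^{p-1}$ make the form of \eqref{cut} independent of the
units of $x$ and $u$. On $\{r=r_2\}$ we prescribe the value $t_2$ on $L_0$, the
value $t_1$ on $L_1\cap\cR_{2M'}$, and $0$ at distance more than $1/n$ from these
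sets. We interpolate linearly in the distance. On the rest of $\partial\Omega$
we prescribe $0$.

By \emph{the solution} with these data we mean the largest minimizer of the
energy of \eqref{cut}. It exists because the maximum and minimum of two
minimizers are minimizers. It is invariant, continuous in $\ol\Omega$, $C^1$ in
$\Omega$, and $0\le u\le t_m$. It is also \emph{nonincreasing in $y_1$}. Indeed,
its symmetric decreasing rearrangement in $\R^{n_1}$ is a minimizer by the
P\'olya--Szeg\H o and Hardy--Littlewood inequalities, so it lies below $u$ and
hence equals $u$. Finally,
\begin{equation}\label{apriori}
u\le(1+n^{-2})\,t_j\quad\text{outside }B_{4r_{j+1}}\qquad(2\le j<m).
\end{equation}
This follows by descending induction, since $(u-t_j)_+$ is $p$-subharmonic
outside $B_{3r_{j+1}}$ and can be compared with
$4t_j(3r_{j+1}/|x|)^{(n-p)/(p-1)}$.

Our goal is to choose the data so that, for $3\le j\le m$,
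\begin{equation}\label{inactive}
u\le t_{j-1}+\theta_j/4\ \text{ on }\{\chi_j<1\},\qquad
u\ge t_j-\theta_j/16\ \text{ on }\{\zeta_j>0\}.
\end{equation}
Given $(r_j,h_j,d_j)_{j\le k}$ and closed intervals $I_j\subset[1,1+1/n]$, a
\emph{continuation} is any choice of data of length $m\ge k$ that extends the
given ones and has $\alpha_j\in I_j$ for $j\le k$. In units $r_k=t_k=1$, let
\[
\cK=\{1/50\le r\le1/5,\ \mu\le y_1,y_2\le1\}.
\]

\begin{lemma}\label{select}
Suppose that $|I_{k-1}|,|I_k|\ge n^{-2}$. There are subintervals $I_j'\subset I_j$
with $|I_j'|=|I_j|/n$ such that the solutions $u,\tilde u$ of any two
continuations with $\alpha_j\in I_j'$ satisfy, in units $r_k=t_k=1$,
\[
\int_{\cK}|F_j(u)-F_j(\tilde u)|\,dr\,dy_1\,dy_2\le\frac{C(\mu)}n\qquad(j=k-1,k).
\]
\end{lemma}

\begin{proof}
Let $\alpha(\tau)$, $0\le\tau\le1$, run linearly along the increasing diagonal of
$\prod I_j$, and let $R=10^{-3}$. Consider the energy with the layers $j\le k$
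and amplitudes $\alpha(\tau)$ in $\Omega\setminus\ol B_R$. Let $v_\tau^-$ be its
smallest minimizer with value $0$ on $\partial B_R$, let $v_\tau^+$ be its largest
minimizer with value $2$ there, and let $e^\pm(\tau)$ be their energies. Taking
maxima and minima of competitors shows that $v_\tau^-\le v_\tau^+$ and that both
increase with $\tau$. By \eqref{apriori} it also shows that
$v^-_{\tau_1}\le u\le v^+_{\tau_2}$ for every continuation with
$\alpha(\tau_1)\le\alpha\le\alpha(\tau_2)$.

Let $\omega$ be a cutoff equal to $2$ on $B_R$ and to $0$ outside $B_{2R}$. The
competitors $\max\{v_\tau^-,\omega\}$ and $\min\{v_\tau^+,2-\omega\}$ give
$|e^+-e^-|\le Cn|B_{2R}|$. The functions $e^\pm$ are concave, and for a.e.\ $\tau$
\[
(e^--e^+)'=n\sum_{j\le k}\Big(\frac{t_j}{r_j}\Big)^{p-1}|I_j|
\int\chi_j\big(F_j(v_\tau^+)-F_j(v_\tau^-)\big)\,dx .
\]
All terms are nonnegative. The volume element is $c_n\prod y_i^{n_i-1}dy_i$. Its
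density is at least $c_n100^{-n}$ on $\cK$, whereas $|B_{2R}|\le c_n500^{-n}$.
Hence the bounded nondecreasing functions
$m^\pm(\tau)=\int_{\cK}(F_{k-1}+F_k)(v_\tau^\pm)\,dr\,dy$ satisfy
$\int_0^1(m^+-m^-)\le Cn^25^{-n}$. It follows that
\[
\int_0^{1-1/n}\big(m^+(\tau+1/n)-m^-(\tau)\big)\,d\tau\le C/n .
\]
Choose $\tau$ at which the integrand is at most $2C/n$, and take
$I_j'=[\alpha_j(\tau),\alpha_j(\tau+1/n)]$.
\end{proof}

\section{The limit in high dimension}

In this section $\mu$ is fixed, and constants may depend on it. We consider a
sequence of solutions with $n\to\infty$ and \eqref{np}, and omit its index. When
several solutions are attached to each index, we take limits over all of them.
By separability this reduces to a single sequence with repeated indices.

Let $u^*=\limsup^*u$ and $u_*=\liminf_*u$ be the half-relaxed limits, in which
the point varies together with the index. For a convergent sequence of levels
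$a$, define the following subsets of $\ol\Q$:
\[
K^+[a]=\ol{\{\limsup{}^*\,n(u-a)>0\}},\qquad
K^-[a]=\inn\{\liminf{}_*\,n(u-a)\ge0\}.
\]
Locally uniformly, $u\le a+o(1/n)$ off $K^+[a]$ and $u\ge a-o(1/n)$ on $K^-[a]$.
The next lemma is proved in Appendix~A. It makes no sign assumption, so it
applies also to $-u$.

\begin{lemma}\label{barrier}
Near $x_0\in K^+[a]$, let the functions $u$ be continuous and invariant, with
$u<a'$ and $c\le a'-a\le C$. Suppose that on $\{u>a\}$ the function $\Delta_pu$ is
bounded and $-\Delta_pu\le nf(u)$, where $|f|\le C$, $|f'|\le Cn^2$, and
\[
\int_a^sf\le(V+o(1))(s-a)\qquad\text{for }a\le s\le a'.
\]
Then $x_0$ is a limit of points of $K^+[a]\cap\Q$. If $x_0\in\Q$, every exterior
normal $P$ to $K^+[a]$ at $x_0$ satisfies $P\cdot\nabla\Phi(x_0)\le V|P|$.
\end{lemma}

By the first assertion, it is enough to locate the sets $K^+$ inside $\Q$.

\subsection{Propagation rules}

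The stage $k$ may vary along the sequence. Use units $t_k=r_k=1$, and pass to a
subsequence along which the data of index $k-i$ converge for each $i\ge-1$. The
factors $\alpha_j(t_j/r_j)^{p-1}$, $j\le k+1$, are at most $1+o(1)$, and they tend
to $1$ when $k-j$ is fixed. Let $F=\lim\sum_{j\le k+1}F_j$. The polygon through
the points $(t_j,F(t_j))$ is convex, and $F$ lies below it. Set
$(\tau_0,\tau_1,\tau_2,\tau_3)=(0,t_{k-1},t_k,t_{k+1})$ and, for
$1\le j\le l\le3$,
\[
K_j^+=K^+[\tau_{j-1}+1/n],\qquad K_j^-=K^-[\tau_j-1/n],\qquad
V_{jl}=\lim\frac{F(\tau_l)-F(\tau_{j-1})}{\tau_l-\tau_{j-1}} .
\]
If $m=k$, the index $3$ is omitted. Both families of sets decrease with $j$, and
$\ol{K_j^-}\subset K_j^+$. By \eqref{levels},
\[
V_{1l}=\sqrt\mu\,h_{k-2+l},\qquad V_{22}=H_k,\qquad V_{33}=H_{k+1}.
\]
Put $K_4^+=\emptyset$ and $K_0^-=\ol\Q$. Lemma~\ref{barrier}, applied to $u$ and
to $-u$, gives
\begin{align}
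P\cdot\nabla\Phi&\le V_{jl}|P|&&\text{if $P$ is an exterior normal to $K_j^+$ at
$x\notin K^+_{l+1}$},\label{sub}\\
P\cdot\nabla\Phi&\ge V_{jl}|P|&&\text{if $-P$ is an exterior normal to
$\Q\setminus K_l^-$ at $x\in K^-_{j-1}$}.\label{super}
\end{align}
Inequality \eqref{sub} holds away from the sources and from $B_{4r_{k+2}}$. The
lemma in fact gives a bound that depends continuously on $\chi_{k+1}(x)$. Where
this cutoff vanishes, $V_{j3}$ improves to $V_{j2}$ for $j\le2$ and to $0$ for
$j=3$. Inequality \eqref{super} holds in the interior of the set where the
cutoffs of the layers up to the level $\tau_l$ equal $1$. In these regions,
viability and invariance give three rules.

\begin{itemize}
\item[(R1)] Each point of $K_j^+\cap\Q$ is the endpoint of a path in $K_j^+$
that can be continued backwards. Its control is bounded by $V_{jl}$ at points
outside $K_{l+1}^+$.
\item[(R2)] A $V_{1j}$-path starting in $\ol{K_j^-}$ stays in $\ol{K_j^-}$. If it
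is strict, it enters $K_j^-$ at once.
\item[(R3)] A strict $V_{jj}$-path that lies in $\ol{K_{j-1}^-}$ and starts in
$\ol{K_j^-}$ stays in $\ol{K_j^-}$.
\end{itemize}
For (R3), move the path slightly along the flow lines, so that by (R2) it lies
in $K_{j-1}^-$ and starts in $K_j^-$. Rule (R2) also gives
$\Q\cap\inn\ol{K_j^-}\subset K_j^-$.

\subsection{Agreement of the upper and lower sets}

We say that the limits \emph{agree} on a set if $K_j^+\subset\ol{K_j^-}$ there
for all $j$. The next lemma propagates agreement. Its case (c) is needed at the
point where a layer begins.

\begin{lemma}\label{unique}
Let $U\subset\Q$ be compact and $\Theta$ smooth. Assume \eqref{sub} near $U$, and
\eqref{super} near $K_l^+\cap U$ for each $l$. Suppose that the limits agree on
$U\cap\{\Theta=\Theta_0\}$ and on
$\partial U\cap\{\Theta_0-\eps\le\Theta\le\Theta_0\}$. Suppose that for $j\le l$,
at each point of $K_l^+\cap U\cap\{\Theta=\Theta_0\}$, one of the following holds:
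\[
\text{\rm(a) }\nabla\Theta\cdot\nabla\Phi>V_{jl}|\nabla\Theta|,\qquad
\text{\rm(b) }\Psi<V_{jl},\qquad
\text{\rm(c) }\Psi=V_{jl}\text{ and }\Theta\equiv\Phi .
\]
Finally, suppose that the set $\mathcal T$ of points of type {\rm(c)} lies in
$\inn U$, and that near $\mathcal T$ there is a smooth field $e'$ with
$e'\cdot\nabla\Psi<0$ and
\begin{equation}\label{tilt}
x+\sigma e'(x)\in\ol{K_i^-}\qquad\text{for all }i,\quad
x\in K_i^+\cap\{\Theta=\Theta_0\},\quad0\le\sigma\le\eps .
\end{equation}
Then the limits agree on $U\cap\{\Theta_0-\eps'\le\Theta\le\Theta_0\}$ for some
$\eps'>0$.
\end{lemma}

\begin{proof}
Let $e$ be the unit field in the direction $-\nabla\Phi+\omega e'$. Here
$\omega\ge0$ is smooth, supported near $\mathcal T$, and so large on $\mathcal T$
that $e\cdot\nabla\Psi<0$ there. By (R2) and \eqref{tilt}, for $a_0<1$ close to
$1$ and small $\rho$,
\begin{equation}\label{cone}
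x+w\in K_i^-\qquad\text{if }0<|w|\le\rho\text{ and }e(x)\cdot w\ge a_0|w|,
\end{equation}
whenever $x\in K_i^+$ lies in one of the two sets where agreement is assumed.

Call $(x,x')$ a bad pair if $x\in K_i^+$ and $x'\notin K_i^-$ for some $i$. Write
$w=x'-x$ and
\[
G(x,x')=e(x)\cdot w-a(x)|w|,\qquad a=a_0+\Lambda(\Theta_0-\Theta).
\]
It suffices to show, for large $\Lambda$, that $G\le0$ on the compact set of bad
pairs with $x\in U$, $\Theta(x)\le\Theta_0$, $|w|\le\rho$. Indeed, if
$x\in K_i^+$ and $a(x)<1$, it then follows that $x+\sigma e(x)\in K_i^-$ for small
$\sigma>0$.

Suppose that $G$ has a positive maximum at $(x,x')$. Then
$\Theta_0-\Theta(x)\le1/\Lambda$. By \eqref{cone} and the openness of $K_i^-$,
for large $\Lambda$ we have $\Theta(x)<\Theta_0$, $x\in\inn U$, and $|w|<\rho$.
Let $l$ be the largest index with $x\in K_l^+$ and $j\le l$ the smallest with
$x'\notin K_j^-$. Put $V=V_{jl}$ and $\cH(x,P)=P\cdot\nabla\Phi(x)-V|P|$, which is
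superadditive in $P$. The vector $P=a\,w/|w|-e$ is nonzero because $G>0$. Vary
$x'$ in $\Q\setminus K_l^-$ and $x$ in $K_j^+$. Then \eqref{super} and
\eqref{sub} give
\begin{equation}\label{two}
\cH(x',P)\ge0,\qquad \cH\big(x,\,P+(De)^Tw+\Lambda|w|\nabla\Theta\big)\le0 .
\end{equation}
The first inequality implies $\Psi(x')\ge V$, which excludes points near type
(b). Near type (a), \eqref{two} gives $c\Lambda|w|\le C|w|$, which is impossible
for large $\Lambda$.

It remains to treat a small neighborhood of the points of type (c), which we fix
before $\rho$ and $\Lambda$. There $w\cdot\nabla\Psi\le-c|w|$. Hence
$\Psi(x)\ge\Psi(x')\ge V$ and $\cH(x,\nabla\Phi)\ge0$. As $\Psi(x')$ is close to
$V$, the first inequality in \eqref{two} forces $P/|P|$ to be close to
$\nabla\Phi/\Psi$. Since $D^2\Phi\,\nabla\Phi=\Psi\nabla\Psi$, we obtain
\[
\cH(x,P)\ge P\cdot\big(\nabla\Phi(x)-\nabla\Phi(x')\big)\ge c|w||P|.
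\]
Because $|e|=1$, we have $|(De)^Tw|\le C|w||P|$. Moreover $\nabla_P\cH$ is small
near the direction $\nabla\Phi$. So the second expression in \eqref{two} is
positive, a contradiction.
\end{proof}

To start the agreement, we must rule out thin sets that are seen by $u^*$ but
not by $u_*$. Here we use the monotonicity in $y_1$.

\begin{lemma}\label{thin}
Take the limits over all continuations with the intervals given by
Lemma~\ref{select}. After passing to a subsequence, for $j=k-1,k$ and
$a=t_j-\theta_j/4$,
\[
\{u^*>a\}\cap\inn\cK\subset\ol{K^-[a]} .
\]
\end{lemma}

\begin{proof}
For $a\le a'<t_j$, Lemma~\ref{barrier} shows that $K^-[a']$ satisfies (R2) with
the speed $V'=F(a)/a>0$.

\step1 Suppose that $u\ge a''>a'$ at points converging to $x_0\in\inn\cK$. We
claim that $x_0\in\ol{K^-[a']}$ along a subsequence.

In a ball of radius $C\eps$ about $x_0$, replace $u$ by $a'$ outside the
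component of $\{u>a'\}$ that contains the given point. Lemma~\ref{barrier}
applies to this function at each level in $(a',a'')$, with $V=2H_k$. In $\cK$,
$2H_k$-paths have $\dot r\le-c$. By viability, along a subsequence the component
contains a point at which $r$ is larger by at least $\eps$ and
$u\ge a''-\eps(a''-a')/2$. Repeat this about $\sigma/\eps$ times, with $\sigma$
small, and let $\eps\to0$ along a diagonal subsequence. We obtain curves in
$\{u>a'\}$ that converge to a Lipschitz graph over $[r(x_0),r(x_0)+\sigma]$
issuing from $x_0$.

Project these curves to the $(r,y_2)$-plane. Each projection separates the two
edges $\{y_2=\text{const}\}$ of a fixed rectangle, whose $r$-interval we take
slightly shorter. Consider a box over this rectangle with heights just below
$y_1(x_0)-C\sigma$. By monotonicity, $u>a'$ at all points of the box that lie
over the projected curve. Define $u^1$ to be $\min\{u,a'\}$ over the
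complementary component containing one edge, and $a'$ elsewhere. Define $u^2$ in
the opposite way. Both functions are continuous and solve the equation where
they are below $a'$. So their sets $K^-[a']$ satisfy (R2) in the box. Each of
these sets contains one side of the limiting surface. Hence both contain all
points reached from that surface by strict $V'$-paths. Since
$\min\{u^1,u^2\}\le u$, so does the set $K^-[a']$ of $u$. Letting $\sigma\to0$
proves the claim.

\step2 By Lemma~\ref{select}, along a subsequence $F_j(u)$ has a weak-star limit
$\bar F$ on $\cK$ that does not depend on the continuation. Let $u^*(x_0)>a'>a$.
Step~1 gives open sets arbitrarily near $x_0$ on which
$\bar F\ge\lim F_j(a')$. Let $x_1$ belong to one of them. Then along the whole
sequence $u\ge(a+a')/2$ at points converging to $x_1$. By Step~1, every
subsequence has a further subsequence whose set $K^-[a]$ contains the points
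reached from $x_1$ by short strict $V'$-paths. This open set does not depend on
the subsequence. Therefore $x_1\in\ol{K^-[a]}$, and so $x_0\in\ol{K^-[a]}$.
\end{proof}

\section{One period of the construction}

In this section we follow the limit from one scale to the next. At stage $k$ we
call $L_k$ the \emph{donor} and $L_{k-1}$ the \emph{receiver}. The induction
hypothesis concerns data up to the index $k$ and intervals $I_j$ with $|I_k|=1/n$
and $|I_{k-1}|\ge n^{-2}$. In units $r_k=t_k=1$ it has two parts.

\begin{itemize}
\item[(A$_k$)] There are $\delta$-regular sets $S_k$ and $S_{k-1}$, respectively
$\delta^{3/4}$-close and $\delta^{1/2}$-close to the slices of $L_k$ and
$L_{k-1}$ at $r=1/10$, such that for every continuation and $|r-1/10|\le\mu$:
\begin{align*}
u&\ge t_j-1/n&&\text{on }S_j^{-\eta}\cap\cR_{M'}\quad(j=k-1,k),\\
u&\le1/n&&\text{on }\cR_{M'}\setminus(S_k^{+\eta}\cup S_{k-1}^{+\eta}),\\
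u&\le t_{k-1}+1/n&&\text{on the whole receiver side}.
\end{align*}
\item[(B$_k$)] For every continuation with $m=k$,
\[
u\big(X_{k-1}(\hat T_k+\delta)\big)\le t_k-\theta_k/2
\le u\big(X_{k-1}(\hat T_k-\delta)\big).
\]
\end{itemize}

Since $K_1^+$ is monotone in $y_1$, it avoids the whole slab $\Sigma_k$ if it
does so inside $\cR_M$. For the same reason, its part on the side of the even
lobe is then confined to $\cR_M$.

We call a limit \emph{exact in $\cR_M$} if the following hold at time $r=1/20$.
Inside $\cR_M$, the set $K_1^+$ is the union of a closed set
$D_0\subset\ol{K_2^-}$ and a closed set $W_0\subset\ol{K_1^-}$. These satisfy the
assumptions of Lemma~\ref{shape}, with $\eps=C\delta^{1/2}$, for the donor and
the receiver respectively. Moreover, $K_2^+$ misses the whole receiver side.

\begin{lemma}\label{exact}
Under {\rm(A$_k$)}, the limit in Lemma~\ref{thin} is exact in $\cR_{M'}$.
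\end{lemma}

\begin{proof}
By (R1), as long as $K_1^+$ avoids the slab, $K_2^+$ cannot appear on the
receiver side. So each part of $K_1^+$ lies in the set reached from
$S_j^{+\eta}$ by $V$-paths, where $V=\sqrt\mu\,h_j$. By Lemma~\ref{shape}(a) the
slab is in fact avoided down to $r=1/100$. Fix $j\in\{k-1,k\}$, work on the side
of $L_j$, and write $K^-=K^-[t_j-1/n]$. By (R2), $\ol{K^-}$ contains the set
reached from $S_j^{-\eta}$. In view of Lemma~\ref{shape}, it remains to prove
that $K_1^+\subset\ol{K^-}$ at time $1/20$.

Let $a$ be as in Lemma~\ref{thin}, $J=\ol{K^-[a]}$, and
$V'=F(a)/a\le V-c\sqrt\mu$. Off $J$ we have $u^*\le a$ in $\inn\cK$. So a given
point of $K_1^+$ at time $1/20$ is reached from $S_j^{+\eta}$ by a $V$-path
$\gamma$ whose control is at most $V'$ in $\inn\cK\setminus J$. On a fixed
initial interval $[0,2s_0]$ the path has $Y_i\ge c$. Since $J$ is invariant along
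$V'$-paths, once $\gamma$ enters $J$ it stays there throughout this interval.
Let $s_1$ be the first entry time, or $s_0$ if there is no earlier entry.

Follow $\gamma$ until $s_1$, and then a flow line until $s_0$. This is a
$V'$-path whose initial point is within $C\eta$ of $S_j^{-\eta}$ in the $Y$
variables. Changing its control by $C\eta\sqrt\mu<V-V'$, we reach the same
endpoint from $S_j^{-\eta}$. So that endpoint lies in $\ol{K^-}$. If $s_1<s_0$,
continue along the curve
\[
s\mapsto\phi_{\tau}\big(\gamma(s-\tau)\big),\qquad\tau=2s_0-s_1-s,\qquad
s_0\le s\le2s_0-s_1,
\]
where $\phi_\tau$ is the flow of $-\nabla\Phi$. This is a slow path in $J$ that
ends on $\gamma$. The analogue of (R3) for $K^-$ inside $J$ holds with the speed
$2H_j\ge c$, so the path stays in $\ol{K^-}$. Thus $\gamma$ meets $\ol{K^-}$, and
it stays there by (R2).
\end{proof}

\subsection{Release of the extra layer}

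For an exact limit, let $D$ be the set reached from $D_0$ by $V_{12}$-paths and
$W$ the set reached from $W_0$ by $V_{11}$-paths. By (R2), $D\subset\ol{K_2^-}$
and $W\subset\ol{K_1^-}$. Put $H=V_{22}$ and
\[
E=\{|b|\le H-C_1\mu\},
\]
with $C_1$ chosen below. Off $\inn E$ we have $\min\{y_1,y_2\}\le C\mu$.

\begin{lemma}\label{release}
There are $C_1$ and $M_0$, depending only on $\lambda$, with the following
property. Suppose that the limit is exact in $\cR_M$, where $M\ge2M_0$, and that
the cutoffs and sources of all layers above the $k$-th vanish for
$r\ge r_{\rm end}$. Let the \emph{release time} $T$ be the largest
$r\ge r_{\rm end}$ at which $K_2^+\cap W\cap E\ne\emptyset$. If there is no
release, put $T=r_{\rm end}$. Then, inside $\cR_M$:
\begin{itemize}
\item[(a)] For $T\le r\le1/20$, the sets $K_1^+\setminus(D\cup W)$ and
$K_2^+\setminus D$ lie in $\cR_{M_0}\setminus\inn E$. If $k$ is even, $K_2^+$ has
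no points at all outside $\cR_{M_0}$ at these times.
\item[(b)] The limits agree for $T\le r\le1/20$.
\item[(c)] If there is a release, then
$W\cap\{r\le T-C\sqrt\mu\}\subset\ol{K_2^-}$.
\item[(d)] There is no release as long as $D$ and $W$ stay a positive distance
apart.
\end{itemize}
\end{lemma}

\begin{proof}
As in Lemma~\ref{exact}, $K_1^+=D\cup W$ and $K_2^+=D$ as long as the two sets
stay apart. This proves (d) and applies for $r\ge1/100$.

(a) Let $x\in K_1^+$ with $r>T$, and take the slow path to $x$ given by (R1). If
it starts in $D_0$, then $x\in D$. If it starts in $W_0$, it is a $V_{11}$-path
until it first meets $K_2^+$. So either $x\in W$, or it meets $K_2^+\cap W$. In
the latter case the meeting point is outside $E$. By (P1) and (P2), $x$ is then
outside $E$ too, and is reached within a further duration $C\mu$. Hence
$K_1^+\cap E\subset D\cup W$ and $K_2^+\cap E\subset D$ for $r>T$.

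If $k$ is odd, all paths from $W_0$ have $|Y|\le C$, and the confinement follows.
Let $k$ be even. A point of $K_2^+\setminus D$ is reached from the bounded set
$D_0$ by an $H$-path in $K_2^+$. Consider its part after it last leaves $D$ and
before it first leaves $\cR_M$. This part lies outside $E$, so initially
$y_1y_2\le C\mu^{3/2}$, and
\[
\mu\frac d{ds}\log(y_1y_2)\le|b|\,(H-|b|)\le HC_1\mu .
\]
Thus $y_1y_2\le C\mu^{3/2}$ throughout. Together with (P1), this gives $|Y|\le C$
with a constant that depends only on $\lambda$ and $C_1$. This determines $M_0$.
The assertions at $r=T$ follow because, by (R1), those points are limits of
earlier ones.

(b) Let $Z$ be the closure of the set where the limits do not agree. By (a),
$Z\subset\cR_{M_0}\cap\{r\le1/100\}$. Suppose that $Z$ has a point with $r>T$.
For small $\eps$, the function $\Theta=\log r+\eps\log(y_1y_2)$ attains its
maximum $\Theta_0$ over $Z\cap\{r\ge T\}$ on a compact subset of
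$\Q\cap\{r>T\}$. For all speeds $V\le H\le2$,
\[
\nabla\Theta\cdot\nabla\Phi-V|\nabla\Theta|\ge\frac{\mu_0}{r^2}-\frac2r
+\eps\sum_{i=1}^2\Big(\frac\mu{y_i^2}-\frac2{y_i}\Big)\ge1-\frac{2\eps}\mu>0 .
\]
So $\Theta$ strictly decreases along paths, and by (R1) the limits agree on
$\{\Theta=\Theta_0\}$. Lemma~\ref{unique}, in a neighborhood of the maximum set,
contradicts the definition of $\Theta_0$. The time $T$ again follows from (R1).

(c) By (b) there is a point $z\in\ol{K_2^-}\cap W\cap E$ at time $T$. By (R3) it
suffices to construct strict $H$-paths from $z$ inside $W$. We take
$\dot r=-\mu_0/r$. Let $y^*=\sqrt\mu\,T\mathbf y_{k-1}$, and let $\nu$ be the unit
vector from $y$ to $y^*$. While $|b|\ge H/4$, use
\[
\dot y=\frac{H-|b|}2\,\frac b{|b|}+C_0\sqrt\mu\,\nu^\perp,
\]
where $\nu^\perp$ is the component of $\nu$ orthogonal to $b$. Omit the second
term if $Y(z)$ is at a fixed small distance or more from $\partial W\cap\Q$. If
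it is closer, then $z$ is near a point where $\partial W$ meets an axis. In that
case $|Y|\le C(\lambda)$ and one component of $b$ is $O(\sqrt\mu)$. By
\eqref{normals}, the velocity points strictly into $W$ if $C_0$ is large. In
both cases
\[
|\dot y+b|^2\le\Big(\frac{H+|b|}2\Big)^2+C_0^2\mu,\qquad
\frac d{ds}\frac{|b|^2}2=-\frac1\mu\sum_ib_i^3\dot y_i
\le-\frac c\mu(H-|b|)+CC_0 .
\]
These constants do not depend on $M$. For $C_1\gg C_0^2$, the path is strict and
reaches $|b|\le H/4$ within a duration $C\mu|\log\mu|$.

Next use $\dot y=(H/4)\nu$. Since $|b|$ is convex, it stays at most $H/4$. By
\eqref{normals} the path stays in $W$. It reaches $y^*$ within a duration
$C\sqrt\mu$, and it can wait there. Finally, take any point of $W$ at a time
$T-C\sqrt\mu$, with $C$ large. Go backwards along a slow path in $W$ until
$|b|\le H/4$, which takes a duration $O(\mu)$. Then go backwards towards $y^*$
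with speed $H/4$. By \eqref{normals} this stays in $W$, and it completes a strict
$H$-path from $z$. Later times follow from (R2).
\end{proof}

From now on $M=2M_0$.

\subsection{The new layer}

Assume (A$_k$) and (B$_k$) along a sequence, and pass to the intervals and the
subsequence of Lemma~\ref{thin}. Apply Lemma~\ref{release} in $\cR_{M'}$ to the
solutions with $m=k$. By (B$_k$) and part (c), there is a release, and
\begin{equation}\label{timing}
\hat T_k-\delta\le T\le\hat T_k+2\delta .
\end{equation}
\emph{We choose $r_{k+1}=T$.} Apply Lemma~\ref{release} again, with
$r_{\rm end}=T$, to the joint limit of these solutions and of all continuations
with this value of $r_{k+1}$. By part (b), a release point of the joint limit
lies in its set $\ol{K_2^-}$. It therefore lies in the set $K_2^+$ of every
subfamily. So every subfamily has the same release time $T$.

Consider any such subfamily with $m\ge k+1$ and $h_{k+1}\to h$, where
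$|h-\hat h|\le\eps_1$. Change the unit of length so that $T=1$. The words donor
and receiver keep their meaning, but the sides are now those of $\Sigma_{k+1}$.
Since $\theta_k$ and $\theta_{k+1}$ are comparable,
\begin{equation}\label{speeds}
c\le H=V_{22}\le\tfrac12,\qquad V_{23}\le1-c,\qquad V_{33}=1+\mu^{1/5}.
\end{equation}
Let $S(h)$ be the set reached from $W\cap\{r=1\}$ by $V_{13}$-paths. By
\eqref{timing} and Lemma~\ref{shape}, its slices are $C\delta^{1/2}$-close to
those of $L(h)$.

\begin{lemma}\label{boost}
If $M'$ is large in terms of $\lambda$ and $M$, the following hold.
\begin{itemize}
\item[(a)] The inequalities \eqref{inactive} hold for $j=k+1$ far enough along
the sequence.
\item[(b)] For $1/100\le r\le1/3$, the set $K_3^+$ misses the whole donor side.
Inside $\cR_{M'}$ we have $K_1^+\subset D\cup S(h)$, and each slice of
$\ol{K_3^-}$ contains that of $S(h)^{-\eta/2}$.
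\item[(c)] At the same times, $K_1^+\setminus D\subset\ol{K_3^-}$ inside $\cR_M$.
\end{itemize}
\end{lemma}

\begin{proof}
\step1 \emph{Separation.} At $r=1$, the set $K_1^+\cap\cR_{M'}$ consists of
$D\cup W$ and of points outside $\inn E$. The latter are within $C\sqrt\mu$ of
$D\cup W$ in the $Y$ variables, and slow paths from them end within a duration
$C\mu$. The source lies inside $W$. On the donor side $\chi_{k+1}=0$ for
$r\ge1/2$, so there (R1) provides $V_{12}$-paths. Hence $K_1^+$ avoids the slab
for $1/2\le r\le1$.

By \eqref{apriori}, $K_3^+\subset\ol B_4$. A point of $K_3^+$ with $r\ge1$, or on
the donor side with $r\ge1/2$, would by (R1) have its whole backward flow line in
$K_3^+$. So there is no such point. For $r\le1/2$ the time $r$ decreases along
$V_{33}$-paths, so $K_3^+$ cannot reach the donor side while the slab is avoided.
It follows that the slab is avoided down to $r=1/100$, and that
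$K_1^+\subset D\cup S(h)$ in $\cR_{M'}$ for $1/100\le r\le1-C\mu$.

\step2 \emph{The cutoff is inactive.} At $r=1$, the part of $K_2^+$ on the
receiver side lies in $\cR_{M_0}\setminus\inn E$. By (R1) and \eqref{speeds},
on this side and before the source is reached,
\begin{equation}\label{finite}
\min\{y_1,y_2\}\le C(\mu+1-r),\qquad |y|\le C(\sqrt\mu+1-r)\qquad\text{on }K_2^+,
\end{equation}
with $C=C(\lambda)$. Suppose that $K_3^+$ has a point with $r>1-2\mu^2$. Going
backwards for a duration $\mu$ and using (P1), we find
$\max_{K_3^+}\Phi\ge-C\mu|\log\mu|$. At a maximum point
$1-r\le C\mu|\log\mu|$, so \eqref{finite} gives $|b|\ge c/|\log\mu|$. Then
$\Psi>V_{33}$, contradicting \eqref{sub} with $P=\nabla\Phi$.

It remains to show that $K_3^+\subset B_2$. Along a $V$-path,
$\frac d{ds}|x|^2/2\le-1+V|x|$. If $k$ is even, each point of $K_2^+$ with
$r\le1$ is reached by a $V_{23}$-path from $\cR_{M_0}\cap\{r=1\}$, from the
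source, or from $\ol B_{1/2}$. Hence $|x|\le1+C\mu$. If $k$ is odd, $K_3^+$ lies
near the even lobe for $r\ge1/2$. Its later points are reached by $V_{33}$-paths
from the slice $r=1/2$ or from $\ol B_{1/2}$, and so have $|x|\le3/4$. Thus
$K_3^+$ misses $\ol{\{\chi_{k+1}<1\}}$. With \eqref{apriori}, this proves the
first half of \eqref{inactive}.

\step3 \emph{The new layer fills $W$.} Let $y^*=\sqrt\mu\,\mathbf y_{k-1}$ and
$x^*=(1-\frac32\mu^{1/3},y^*)$. In a small ball $B_\rho(x^*)\subset\Q$, the right
side of \eqref{cut} is at least $(2-o(1))n$ where
$u<a:=t_{k+1}-\theta_{k+1}n^{-2}$. The function
\[
v=a\big(1-(|x-x^*|/\rho)^{p/(p-1)}\big)
\]
has flux $-(1+o(1))(x-x^*)/\rho$. So $-\Delta_pv\le(\Psi+o(1))n\le\frac32n$, and
$u\ge v$ by weak comparison. By \eqref{np}, $x^*\in K_3^-$. We claim that
\begin{equation}\label{flood}
\ol{K_2^-}\cap W\cap\{\Psi\le V_{33}\}\cap\{r\ge1-\mu^{2/5}\}\subset\ol{K_3^-}.
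\end{equation}
From a point of the left side, move to $y^*$ with $\dot y=(H/4)\nu$ and wait
until $x^*$ is reached, as in Lemma~\ref{release}(c). This path lies in
$\ol{K_2^-}$. By \eqref{finite} it lies where $\chi_{k+1}=1$. We have $\nu_i\ge c$
whenever $Y_i$ is small. Hence, along the segment and while $|b|\ge\mu^{1/5}$,
\begin{equation}\label{trap}
\frac d{ds}\frac{\Psi^2}2\le C-\frac{c\,|b|^3}\mu<0 .
\end{equation}
Afterwards $|b|\le\mu^{1/5}$, so $\Psi\le1+C\mu^{1/3}$. Thus the path lies in
$\{\Psi<V_{33}\}$ after its initial point. In that set any curve, traversed
slowly enough in either direction, is locally a strict $V_{33}$-path. Applying
(R3) to the reversed path proves \eqref{flood}.

The paths in Lemma~\ref{release}(c) pass through $y^*$, where \eqref{flood}
applies. So (R3) and (R2) give
\begin{equation}\label{filled}
W\cap\{r\le1-C\sqrt\mu\}\subset\ol{K_3^-}.
\end{equation}
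With the monotonicity in $y_1$, this proves the second half of
\eqref{inactive}. With (R2) and Lemma~\ref{shape}(c), it completes the proof of
(b).

\step4 \emph{Agreement.} Let $C_2$ be the constant in \eqref{filled} for the cone
$\cR_M$, and put $\bar r=1-(C_2+2)\sqrt\mu$. By \eqref{finite} we can choose $M'$
so that, on the receiver side, $K_2^+\subset\cR_{M'/4}$ for $r\ge\bar r$. We work
on this side and in $\cR_{M'}$, where $\Phi\le\log r$. We claim that the limits
agree on $\{\Phi>\log\bar r\}$.

They agree for $r\ge1$. They also agree outside $\cR_{M'/3}$, since points of
$K_1^+$ there are reached from $r=1$ by $V_{11}$-paths. If the claim fails, let
$\Theta_0>\log\bar r$ be the supremum of $\Phi$ over the points of disagreement.
We check the assumptions of Lemma~\ref{unique} with $\Theta=\Phi$ in
$\cR_{M'/2}\cap\{r\le1+\mu,\ |\Phi-\Theta_0|\le\mu\}$.

By (R1) and \eqref{speeds}, $K_j^+\subset\ol{K_j^-}$ on $\{\Phi=\Theta_0\}$,
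except possibly when $j=3$ and $\Psi\le V_{33}$. Consider any $x\in K_1^+$ with
$\Phi(x)\ge\Theta_0$, $r\le1$, and $|b|\le C\mu^{1/10}$. The slow path $\gamma$ to
$x$ given by (R1) passes through $W$ at $r=1$. If it meets $K_2^+$, the first
meeting point $z$ lies in $W\cap\ol{K_2^-}$. If also $\Psi(x)\le V_{33}$, then
$\Psi(z)\le V_{33}$ by (P2). So \eqref{flood} and (R2) yield
\begin{equation}\label{glued}
x\in\ol{K_3^-}\qquad\text{if $\Psi(x)\le V_{33}$ and $\gamma$ meets $K_2^+$}.
\end{equation}
Hence the limits agree on $\{\Phi=\Theta_0\}$.

Case (c) of Lemma~\ref{unique} occurs only for the speed $V_{33}$, at points
where $|b|$ is comparable to $\mu^{1/10}$. Near them take
$e'=(-\mu_0/r,(H/4)\nu)$. By \eqref{trap}, $e'\cdot\nabla\Psi<0$. To prove
\eqref{tilt}, let $\gamma$ be the path above. Let $s_2\le s_3$ be the first times
at which it meets $K_2^+$ and $K_3^+$, with the final time used if there is no
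meeting. Let $\gamma_\sigma$ be the path with the same control that ends at
$x+\sigma e'$. By (P3),
\[
\partial_\sigma\gamma_\sigma|_{\sigma=0}=\operatorname{diag}(q_0,q_1,q_2)\,e',
\qquad0<q_i\le1 .
\]
Here $q_0=1-O(\sqrt\mu)$, and $q_i=1-O(\sqrt\mu)$ if $Y_i\ge c$. So for each $s$
the short curve $\sigma\mapsto\gamma_\sigma(s)$ is a strict $H$-path.

The curve at $s_2$ lies in $W$. This is clear unless $\gamma(s_2)$ is close to
$\partial W$. In that case, by (P2), one coordinate $Y_i$ is $O(\mu^{1/4})$ and
the other is at least $c$, and \eqref{normals} shows that the curve points
strictly into $W$. Now apply (R3) and (R2) in turn. If $\gamma$ meets $K_2^+$,
the curve at $s_2$ lies in $\ol{K_2^-}$. So does the curve at $s_3$, because the
control is at most $V_{12}$ on $[s_2,s_3]$. If $\gamma$ meets $K_3^+$, the curve
at $s_3$ starts in $\ol{K_3^-}$. It therefore lies in $\ol{K_3^-}$, and so does
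the final curve. This proves \eqref{tilt}. Lemma~\ref{unique} now contradicts
the definition of $\Theta_0$, and the claim follows.

\step5 \emph{Proof of} (c). Take a point of $K_1^+\cap\cR_M$ on the receiver side
at time $\bar r$. Let $x$ be the point at time $\bar r+\sqrt\mu$ on the slow path
to it. By (P1), $Y_i(x)\ge c\mu^{1/4}$. Hence $\Psi(x)<V_{33}$ and
$\Phi(x)>\log\bar r$. If the path up to $x$ meets $K_2^+$, then
$x\in\ol{K_3^-}$ by the argument for \eqref{glued}. Otherwise $x\in W$, and
\eqref{filled} gives the same conclusion. By (R1) and (R2), the inclusion
$K_1^+\subset\ol{K_3^-}$ on this side holds at time $\bar r$ and persists.
\end{proof}

\section{Proof of the main theorems}

In this section we choose the remaining parameter $h_{k+1}$, close the induction,
and let the number of layers tend to infinity.

\begin{proposition}\label{induction}
There is $N$ such that the following hold if $n\ge N$ and $p$ satisfies
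\eqref{np}. There are data satisfying {\rm(A$_2$)} and {\rm(B$_2$)}. Any data
satisfying {\rm(A$_k$)} and {\rm(B$_k$)} can be extended, after shrinking the
intervals $I_j$, to data satisfying {\rm(A$_{k+1}$)} and {\rm(B$_{k+1}$)}, in such
a way that \eqref{inactive} holds with $j=k+1$ for all their continuations.
\end{proposition}

\begin{proof}
If the second assertion fails for every $N$, there is a sequence of data with
$n\to\infty$ none of which can be extended. The stage $k$ may vary along it.
Shrink the intervals by Lemma~\ref{select}, put $I_{k+1}=[1,1+1/n]$, and choose
$r_{k+1}$ as in Section~5. We use units $r_{k+1}=1$.

\step1 \emph{The shapes.} For $|h-\hat h|\le\eps_1$, let $\psi_h$ be the graph
function of $S(h)$ at $r=1/10$. Define $d(h)$ by requiring that the lobe with
parameters $(h,d(h))$ have squared radius $\psi_h(0)$ at that time. By
Lemma~\ref{shape}, $d(h)$ is continuous and close to $\hat d$. So
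$(r_{k+1},h,d(h))$ satisfies \eqref{adm}.

The slice of $S(h)$ is $\delta$-regular, hence $\delta^{3/4}$-close to this lobe.
The slice of $D$ is $\delta$-regular and $C\delta^{3/4}$-close to $L_k$, hence
$\delta^{1/2}$-close. The tolerance in (A$_{k+1}$) is $t_{k+1}/n$. It exceeds the
tolerance $t_k/n$ in the definition of $K_j^\pm$ by a factor at least
$1+c\sqrt\mu$, which absorbs the errors $o(1/n)$. Thus, for each fixed $h$,
Lemma~\ref{boost} gives (A$_{k+1}$) and \eqref{inactive} for all continuations,
far enough along the sequence.

\step2 \emph{The timing.} Consider the solutions with $m=k+1$. Let $u^*(x,h)$ and
$u_*(x,h)$ be their half-relaxed limits, taken jointly in $x$ and $h$ and over
all amplitudes in the intervals. By Lemma~\ref{boost}(b),(c), for each $h$ this
limit is exact in $\cR_M$ at stage $k+1$. So Lemma~\ref{release} applies to it.

Let $\hat T(h)$ be the time $\hat T_{k+1}$ computed with $(h,d(h))$. Put
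$X(h)=X_k(\hat T(h))$ and $a(h)=t_{k+1}-\theta_{k+1}/2$. By semicontinuity, the
disjoint sets
\[
\{h:u^*(X(h),h)<a(h)\},\qquad\{h:u_*(X(h),h)>a(h)\}
\]
are relatively open. By \eqref{ends} and Lemma~\ref{release}(d), the first
contains $\hat h-\eps_1$. For $h=\hat h+\eps_1$, \eqref{ends} gives a release
time at least $r^\sharp$, and $r^\sharp\ge\hat T(h)+c$ by Lemma~\ref{model}(c). So
by Lemma~\ref{release}(c) the second set contains $\hat h+\eps_1$.

Hence some $h$ belongs to neither set. For this $h$, the point $X(h)$ lies in
$K_2^+\setminus K_2^-$, where the sets are those of stage $k+1$. The release time
therefore lies in $[\hat T(h),\hat T(h)+C\sqrt\mu]$. It follows that
\[
X_k(\hat T(h)+\delta)\notin K_2^+,\qquad X_k(\hat T(h)-\delta)\in K_2^- .
\]
With $(h_{k+1},d_{k+1})=(h,d(h))$, this gives (B$_{k+1}$) far enough along the
sequence. We have extended the data, a contradiction.

\step3 \emph{The first stage.} Argue by contradiction in the same way, with $k=1$
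and $I_0=I_1=I_2=[1,1+1/n]$. Extend $u$ to $r>r_2=1$ by its boundary values, and
by $0$ across the rest of the boundary. All speeds are at most $1/2$, so the
boundary values are attained in the limit, as we now check. Near a boundary
point $(1,\bar y)$ where these values are at most $\tau_{j-1}$, we have
$K_j^+\subset\{r\le1\}$, and Lemma~\ref{barrier} applies. If
$(1,\bar y)\in K_j^+$, the normal $(1,0,0)$ would violate \eqref{sub}. Near a
point where the values are at least $\tau_j$, the complement of $K_j^-$ lies in
$\{r\le1\}$, and \eqref{super} shows in the same way that $(1,\bar y)\in K_j^-$.

Rules (R1) and (R2) now give parts (b) and (c) of Lemma~\ref{boost}, with $D$ and
$S(h)$ reached from the slices of $L_1$ and $L_0$ at $r=1$. Steps~1 and~2 then
give (A$_2$) and (B$_2$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $N\ge16$ as in Proposition~\ref{induction}. First fix $n\ge N$ and $p$ as in
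\eqref{np}; constants may now depend on them. The proposition gives an infinite
sequence of data. Choose each $\alpha_j$ in the intersection of its nested
intervals, and let $u_m$ be the solution with the layers $j\le m$. Define
\[
f=n\sum_{j\ge0}\Big(\frac{t_j}{r_j}\Big)^{p-1}\alpha_jf_j,\qquad
\eps_0=\frac1{16}\inf_j\theta_j>0 .
\]
Since $t_j$ grows geometrically, the sum is locally finite. So $f$ is smooth and
nonnegative.

By \eqref{inactive} and $u_m\le t_m$, the right side of \eqref{cut}, evaluated at
$(x,s)$, equals $f(s)$ whenever $|s-u_m(x)|\le\eps_0$. Hence $u_m$ is a regular
solution of $-\Delta_pu=f(u)$ in $\Omega$. Moreover, it minimizes the energy of
this equation among perturbations $\xi\in W_0^{1,p}(\Omega)$ with
$|\xi|\le\eps_0$.

For small $\mu$ we have $t_j\le Cr_j^{-1/2}$. So \eqref{apriori} gives, uniformly
in $m$,
\[
u_m(x)\le C|x|^{-1/2},\qquad
f(s)+|f'(s)|\le C|x|^{-3}\quad\text{for }s\le u_m(x)+\eps_0 .
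\]
By Caccioppoli's inequality, $u_m$ is bounded in $W^{1,p}(B)$, where
$B=B_{r_2/2}$. By \cite{tolksdorf}, a subsequence converges in
$C^1_{\rm loc}(B\setminus\{0\})$ to a function $u$. For
$\xi\in W_0^{1,p}(B)$, the functions $|\nabla u_m+\nabla\xi|^p-|\nabla u_m|^p$ are
equi-integrable. Thus the minimality passes to $u$, and $u$ is an energy
solution. At the centers $x_j$ of the sources, \eqref{inactive} gives
$u(x_j)\ge t_j/2$. Since $t_j\ge(1+c\sqrt\mu)^j$ and $|x_j|\ge c(2\lambda)^{-j}$,
we get $u(x_j)\ge c|x_j|^{-\gamma}$ with $\gamma=\gamma(\lambda,\mu)>0$.

To obtain \eqref{stab} for a bounded test function $\xi$, use the minimality with
$\tau\xi$, divide by $\tau^2$, and let $\tau\to0$. Dominated convergence applies
because, for $1<p<2$,
\[
0\le|A+A'|^p-|A|^p-p|A|^{p-2}A\cdot A'\le C|A|^{p-2}|A'|^2 .
\]
This works for $u$ and for $u_m$. Since $f'(u_m)$ is bounded, truncation extends
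\eqref{stab} for $u_m$ to all test functions. Rescaling $B$ to $B_1$ proves the
theorem under \eqref{np}.

For general $n\ge N$ and $p\le1+N^{-1/2}$, take the solutions in dimension $N$
and let them be independent of the remaining variables. By Fubini's theorem the
minimality is preserved, and stability follows from it as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fail}]
We have $N<4/(p-1)<n_p$ and $4/N\le N^{-1/2}$. The solutions in
Theorem~\ref{main}(iii) are bounded in $W^{1,p}(B_1)$ and converge almost
everywhere to a function that is unbounded in $B_{1/2}$.
\end{proof}

\appendix
\section{The barrier argument}

This appendix proves Lemma~\ref{barrier} by sliding a one-dimensional profile.

\step1 Let $x_0\in\Q$. Suppose that a smooth function $\phi$ has a strict local
maximum on $K=K^+[a]$ at $x_0$, with $\phi(x_0)=0$, $|\nabla\phi(x_0)|=1$, and
\[
V<V_1<V_2<\nabla\phi(x_0)\cdot\nabla\Phi(x_0).
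\]
Fix $\eps>0$, and let $s_0$ minimize $V_1s-\int_a^sf$ on $[a+\eps/n,a']$. The
assumption on $f$ gives $s_0\le a+C\eps/n$, with $C$ independent of $\eps$. In
particular $s_0<a'$, so $f(s_0)\le V_1$. Put $q(s)=n^{-3}$ for $s\le s_0$. Define
$q$ on $[s_0,a']$ by
\[
\frac{p-1}{np}\big(q(s)^p-n^{-3p}\big)=\int_{s_0}^s(V_2-f)\ \ge\ (V_2-V_1)(s-s_0),
\]
and extend it by a constant for $s\ge a'$. Then $n^{-3}\le q\le Cn/(p-1)$. By
\eqref{np}, $q^{p-1}\to1$ uniformly. Splitting the integral at $s_0+n^{-4}$, we
also find
\[
\int_{s_0}^{a'}\frac{ds}q\le\frac1n+Cn^{-1/p}\log n\longrightarrow0 .
\]
Let $U'=q(U)$, $U(0)=s_0$, and $v_\tau=U(\tau-\phi)$. These functions are
$C^{1,1}$, and
\begin{align*}
-\frac1n\Delta_pv_\tau&=q(v_\tau)^{p-1}\,\frac{\Delta_p\phi}n
-|\nabla\phi|^p\big(V_2-f(v_\tau)\big)\mathbf 1_{\{v_\tau>s_0\}}
\quad\text{where }v_\tau<a',\\
\frac{\Delta_p\phi}n&=|\nabla\phi|^{p-2}\sum_{i=0}^2\frac{n_i-1}n\,
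\frac{\partial_i\phi}{y_i}+O\Big(\frac1n\Big).
\end{align*}
Where $v_\tau\le s_0$ and $\tau\ge-1$, we have $s_0-v_\tau\le Cn^{-3}$, and so
$f(v_\tau)\le V_1+o(1)$. Consequently, in a small fixed ball $B$ about $x_0$,
\begin{equation}\label{strict}
-\Delta_pv_\tau\ge n\big(f(v_\tau)+c\big)\qquad\text{a.e.\ on }\{v_\tau<a'\}.
\end{equation}

Choose a small $\sigma>0$ with $\phi\le-3\sigma$ on $K\cap\partial B$, and let
$\tau\ge-\sigma$. On $\partial B\cap\{\phi\le-2\sigma\}$ we have
$v_\tau\ge a'>u$ for large $n$. On the rest of $\partial B$,
\[
u\le a+o(1/n)<a+\eps/n-Cn^{-3}\le v_\tau .
\]
For large $\tau$, $v_\tau>u$ in $\ol B$. Decrease $\tau$, and suppose that a first
contact occurs at some $\tau\ge-\sigma$ and $x_1\in B$. Near $x_1$ we have $u>a$,
and \eqref{strict} gives $-\Delta_pv_\tau\ge-\Delta_pu+cn/2$. Since
$\nabla v_\tau\ne0$, the function $v_\tau+\eps'|x-x_1|^2$ is still a supersolution
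there for small $\eps'$. This contradicts the weak comparison principle.

Hence $u\le v_{-\sigma}\le a+C\eps/n$ in $B\cap\{\phi>-\sigma\}$. This
neighborhood of $x_0$ does not depend on $\eps$. Letting $\eps\to0$ gives
$x_0\notin K$, a contradiction. This proves the inequality for exterior normals.

\step2 Suppose that $K\cap\Q$ is empty near a point of $K$. Among the nearby
points of $K$, choose $x_0$ with the fewest vanishing coordinates, and let
$J\ne\emptyset$ be their set of indices. Near $x_0$, the set $K$ lies in
$\{y_i=0,\ i\in J\}$. So
\[
\phi=|J|^{-1/2}\sum_{i\in J}y_i-|x-x_0|^2
\]
has a strict local maximum on $K$ at $x_0$. In a small ball, $\Delta_p\phi/n$ is
as large as we wish at points of $\Q$, so \eqref{strict} holds there. Contact
cannot occur where $y_i=0$ for some $i\in J$. At such a point $u$ would be $C^1$
with $\partial_iu=0$, while $\partial_iv_\tau<0$. Step~1 therefore applies and
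gives $x_0\notin K$, a contradiction. \qed

\end{document}
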